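\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}_{A,\otimes}}
\newcommand{\Xcos}{\mathcal{X}_{A,\cos}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\MV}{MV}

\title{\bf The Dimension and Degree of Chebyshev Varieties}
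\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Tensor product Chebyshev varieties are parametrized by products of Chebyshev polynomials in separate variables. Bel-Afia, Meroni and Telen gave a sufficient condition for them to have the expected dimension, and upper bounds for their degree. We compute both invariants for every exponent matrix. The degree is a weighted sum of volumes of lattice polytopes, divided by a symmetry factor. The proof rests on a Bernstein--Kushnirenko theorem for product bases and a uniqueness theorem for products of curves in a torus. We also find the singular locus of every cosine Chebyshev variety.
\end{abstract}

\section{Introduction}

The Chebyshev polynomial $T_a$ is the polynomial of degree $a$ with $T_a(\cos u)=\cos(au)$. Products of these polynomials are a standard basis for approximating functions on a cube. A matrix $A=(a_{ij})\in\N^{m\times n}$ with columns $a_1,\ldots,a_n$ selects $n$ such products, namely $\T_{a_j}(t)=T_{a_{1j}}(t_1)\cdots T_{a_{mj}}(t_m)$. The corresponding root finding problem is
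\begin{equation}\label{eq:system}
c_{i,0}+c_{i,1}\,\T_{a_1}(t)+\cdots+c_{i,n}\,\T_{a_n}(t)\,=\,0,\qquad i=1,\ldots,m.
\end{equation}
Bel-Afia, Meroni and Telen \cite{BMT} proposed to view \eqref{eq:system} as a linear section of the \emph{tensor product Chebyshev variety} $\X\subset\C^n$, the closure of the image of $t\mapsto(\T_{a_1}(t),\ldots,\T_{a_n}(t))$.

With monomials in place of the $\T_{a_j}$, one gets a toric variety of dimension $\rank A$. If that rank is $m$, its degree is a normalized volume divided by a lattice index. The volume counts the solutions of a generic system, and the index counts how many of them give the same point of the variety. None of these three rules carries over to $\X$. For instance,
\begin{equation}\label{eq:running}
A=\begin{bmatrix}1&2&3\\1&2&3\end{bmatrix}\qquad\text{gives}\qquad \X=\{x_3=-8x_1^3+6x_1x_2+3x_1\}.
\end{equation}
This is a surface, although $A$ has rank one. The Newton polygon of \eqref{eq:system} has normalized area $16$, but a generic system has $12$ solutions, and they come in groups of four.

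This paper supplies the correct rules. The dimension depends only on which entries in each row of $A$ are equal and which are zero. To count solutions, we use the Newton polytope $P_\xi$ of the Taylor expansion of \eqref{eq:system} at \emph{every} point $\xi\in\C^m$. Only finitely many polytopes occur, and the generic number of solutions is
\[
\int_{\C^m} m!\,\vol(P_\xi)\,d\chi,
\]
an integral with respect to the Euler characteristic. Finally, once a torus acting on $\X$ has been divided out, a generic fiber of the parametrization is accounted for by coincidences among the curves defined by the single rows of $A$.

\paragraph{Related work.}
It is shown in \cite[Theorem 4.2]{BMT} that $\rank A=m$ implies $\dim\X=m$. The degree is bounded by two volumes in \cite[Proposition 4.4]{BMT}, computed for downward closed $A$ in \cite[Theorem 4.6]{BMT}, and bounded more sharply for surfaces in \cite[Theorem 4.8]{BMT}. We know of no later improvement of these results. The subsequent papers \cite{MT,Mas} treat the cosine varieties of \cite[Section 5]{BMT} and their phase shifts.

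Philippon and Sombra \cite{PS} refine the Bernstein--Kushnirenko bound by summing over the places of one distinguished variable. Our root count follows that idea, with all variables treated alike. The variety $\X$ is a Hadamard product of curves. Tropical geometry gives an algorithm for the degree of such a product, provided that the degree of the product map is known \cite{ST,BCK}. We find the latter from the monodromy of the Gauss map. This technique comes from the theory of Jacobians and abelian varieties \cite{And,ACGH,JKLM}. For matroid methods in the dimension theory of Hadamard products, see \cite{ADT}.

\paragraph{Contributions and outline.}
Section \ref{sec:main} states our main result, which gives the dimension and degree of $\X$ for all $A$ (Theorem \ref{thm:main}), and proves the dimension formula. In Section \ref{sec:count} we count the solutions of generic systems in any product basis, allowing a different support for each equation (Theorem \ref{thm:count}). Section \ref{sec:curves} shows that, under a rank condition, a generic point on a product of curves has only one factorization up to symmetry (Theorem \ref{thm:curves}). Section \ref{sec:proof} combines these results to prove the degree formula. As a complement, Section \ref{sec:cos} evaluates the undetermined factor in the degree formula for cosine varieties and finds their singular locus (Theorem \ref{thm:cos}).

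\section{Dimension and degree}\label{sec:main}

Deleting a zero row of $A$ does not change $\X$, so we assume that there is none. We write $[m]=\{1,\ldots,m\}$, and let an extra column $a_0=0$ stand for the constant term in \eqref{eq:system}. Our formula has three ingredients: a set of rows, a family of polytopes and a symmetry factor.

For $i\in[m]$ and $a\geq1$, let $\mathbf 1_{i,a}\in\{0,1\}^n$ be the indicator vector of $\{j\in[n]:a_{ij}=a\}$. Put
\[
V_i={\rm span}_\C\{\mathbf 1_{i,a}:a\geq1\},\qquad V_I=\sum_{i\in I}V_i\quad\text{for } I\subset[m].
\]
The function $I\mapsto\dim V_I-|I|$ is submodular, so a union of minimizers is a minimizer. We call the largest minimizer $K$ the \emph{core} of $A$, and set $K'=[m]\setminus K$, $r=\dim V_K$ and $d=r+|K'|$. By maximality,
\begin{equation}\label{eq:surplus}
\dim\,(V_I+V_K)/V_K\,>\,|I|\qquad\text{for all nonempty } I\subset K'.
\end{equation}
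The core is empty, for example, if each row has more than $m$ distinct nonzero entries. Let the rows of $B\in\Z^{r\times n}$ be a basis of $V_K\cap\Z^n$. Its columns are $b_1,\ldots,b_n$, and we set $b_0=0$.

For $k,a\in\N$, let $\epsilon_k(a)=1$ if $k>0$ and $a$ is an odd multiple of $k$, and $\epsilon_k(a)=0$ otherwise. Let $D_i$ be the finite set of $k$ such that $\epsilon_k(a_{ij})=1$ for some $j$. With Euler's totient $\varphi$, define
\[
w_i(k)=\varphi(2k)\ \text{ for }k\in D_i,\qquad w_i(0)=1-\sum_{k\in D_i}\varphi(2k),
\]
and $w_i(k)=0$ for all other $k$. Each $k=(k_i)\in\N^{K'}$ gives a convex hull of boxes
\[
P_k\,=\,\conv\,\bigcup_{j=0}^n\Big(\{b_j\}\times\prod_{i\in K'}[\,\epsilon_{k_i}(a_{ij}),\,a_{ij}\,]\Big)\ \subset\ \mathbb R^d.
\]

Finally, let $G_K\subset(\C^*)^n$ be the subtorus with Lie algebra $V_K$, and $G=(\C^*)^n/G_K$. Row $i$ defines a map $\gamma_i(t)=(T_{a_{i1}}(t),\ldots,T_{a_{in}}(t))$ of one variable. For $i\in K'$, it induces a rational map $\rho_i:\C\dashrightarrow G$. We will see that the closure $C_i\subset G$ of its image is a curve. For any family of curves $C_i$ in a torus $G$, let $\Sigma$ be the group of automorphisms of $\prod_iC_i$ of the form
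\begin{equation}\label{eq:sigma}
(p_i)_i\longmapsto(\tau_i\,p_{\sigma(i)})_i,\qquad \tau_i\in G,\quad \tau_i\,C_{\sigma(i)}=C_i,\quad \prod_i\tau_i=1,
\end{equation}
where $\sigma$ is a permutation. The \emph{symmetry factor} of $A$ is $\delta_A=|\Sigma|\cdot\prod_{i\in K'}\deg\rho_i$.

\begin{theorem}\label{thm:main}
For every $A\in\N^{m\times n}$ without zero rows, we have
\begin{align}
\dim\X&\,=\,d\,=\,\min_{I\subset[m]}\big(\dim V_I+m-|I|\big),\label{eq:dim}\\
\deg\X&\,=\,\frac{d!}{\delta_A}\,\sum_{k\in\N^{K'}}\Big(\prod_{i\in K'}w_i(k_i)\Big)\vol(P_k).\label{eq:deg}
\end{align}
The symmetry factor has the following closed forms, which cover all cases with $m\leq2$.
\begin{enumerate}
\item[(a)] Suppose $K=\emptyset$. Let $g_i$ be the gcd of row $i$, and let $\bar A$ arise from dividing each row by its gcd. If the distinct rows of $\bar A$ occur $m_1,\ldots,m_s$ times, then
\[
\delta_A\,=\,g_1\cdots g_m\cdot m_1!\cdots m_s!\cdot2^{\,m-\rank_{\mathbb F_2}\bar A}.
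\]
\item[(b)] If $K=[m]$, then $\X$ is the toric variety $\overline{G_K}$, and $\delta_A=1$.
\item[(c)] If $m=2$ and $K=\{1\}$, then $\delta_A$ is the gcd of all numbers $a_{2j}\pm a_{2l}$ with $0\leq j,l\leq n$, $a_{1j}=a_{1l}$ and $a_{2j}\neq a_{2l}$.
\end{enumerate}
\end{theorem}

In the remaining cases we do not have a closed form for $\delta_A$, but it results from a finite computation with rational functions of one variable, see Remark \ref{rem:compute}.

\begin{example}
Let $A\in\N^{3\times6}$ have as columns the three unit vectors and $(2,2,0)$, $(2,0,2)$, $(0,2,2)$. Then $\dim V_I=2|I|$, the core is empty and $\delta_A=1$. The polytope $P_0$ is the cube $[0,2]^3$ with one corner cut off, and has normalized volume $40$. In $P_k$, a unimodular simplex is missing at $(0,0,2)$ exactly when $k_1=k_2=2$, and likewise on the other two axes. Hence $3!\vol(P_k)$ is $40,40,39,37$ when $k$ has $0,1,2,3$ entries equal to $2$. Since $w_i(2)=2$ and $w_i(0)+w_i(1)=-1$, we find
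\[
\deg\X=-40+6\cdot40-12\cdot39+8\cdot37=28.
\]
This is the value obtained by computer algebra in \cite[Example 4.7]{BMT}.
\end{example}

The dimension formula comes from Rado's theorem \cite[Section 11.2]{Oxl}, which we use in the following form. If $S_1,\ldots,S_m$ are nonempty subsets of a finite-dimensional vector space, then
\begin{equation}\label{eq:rado}
\max_{v_i\in S_i}\,\dim{\rm span}(v_1,\ldots,v_m)\,=\,\min_{I\subset[m]}\Big(\dim{\rm span}\bigcup_{i\in I}S_i+m-|I|\Big).
\end{equation}

\begin{proposition}\label{prop:dim}
The values of the logarithmic derivative $\gamma_i'/\gamma_i$ span $V_i$, and \eqref{eq:dim} holds. Moreover, $\X$ is the closure of the image of
\[
\Psi:(\C^*)^r\times\C^{K'}\longrightarrow\C^n,\qquad \Psi_j(z,t)=z^{b_j}\prod_{i\in K'}T_{a_{ij}}(t_i).
\]
\end{proposition}
\begin{proof}
We have $\gamma_i'/\gamma_i=\sum_{a\geq1}(T_a'/T_a)\,\mathbf 1_{i,a}$. The functions $T_a'/T_a$ are linearly independent, because $\cos(\pi/2a)$ is a root of $T_a$ and of no Chebyshev polynomial of lower degree. This proves the first claim. The parametrization of $\X$ is the coordinatewise product $\gamma_1(t_1)\cdots\gamma_m(t_m)$. Its logarithmic Jacobian has rows $(\gamma_i'/\gamma_i)(t_i)$, so \eqref{eq:rado} gives \eqref{eq:dim}.

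Apply \eqref{eq:dim} to the rows in $K$. It shows that the generic values of $\prod_{i\in K}\gamma_i(t_i)$ fill a set of dimension $r$. This set lies in $G_K$, since $\gamma_i(t)$ is a product of values of the one-parameter subgroups $\mathbf 1_{i,a}$. It is therefore dense in $G_K$. The last claim follows, as $z\mapsto(z^{b_1},\ldots,z^{b_n})$ is an isomorphism $(\C^*)^r\to G_K$.
\end{proof}

\section{Root counts in product bases}\label{sec:count}

A \emph{product set} is a finite nonempty set $\F$ of nonzero polynomials $f=f^{(1)}(t_1)\cdots f^{(m)}(t_m)$. For $\xi\in\C^m$, the Newton polytope of $f(t+\xi)$ is the box
\[
\square_\xi(f)=\prod_{i=1}^m\,[\,\ord_{\xi_i}f^{(i)},\ \deg f^{(i)}\,].
\]
Let $P_\xi(\F)$ be the convex hull of these boxes for $f\in\F$.

We write $[\F_1,\ldots,\F_m]$ for the number of solutions of $m$ generic equations from the spans of $\F_1,\ldots,\F_m$, discarding points where all elements of some $\F_l$ vanish. This is the intersection index of Kaveh and Khovanskii \cite{KK}. It is symmetric, it is additive in each argument under the product $\F\F'=\{ff':f\in\F,\,f'\in\F'\}$, and it may be computed on any dense open subset of $\C^m$. For a set $M$ of monomials, Kushnirenko's theorem says that $[M,\ldots,M]$ is $m!$ times the volume of the convex hull of the exponents, see \cite[Section 2.2]{KK}.

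We need integration with respect to the Euler characteristic \cite{Viro} only in a simple case. Let $S_i\subset\C$ be finite sets, and fix $*_i\in\C\setminus S_i$. If a function $h$ on $\C^m$ does not change when any coordinate $\xi_i$ moves within $\C\setminus S_i$, we put
\[
\int h\,d\chi\,=\sum_{\xi\in\prod_i(S_i\cup\{*_i\})}h(\xi)\prod_{i\,:\,\xi_i=*_i}(1-|S_i|).
\]
This is unchanged when the $S_i$ are enlarged, and $\int\prod_ih_i(\xi_i)\,d\chi=\prod_i\int h_i\,d\chi$. Below, $S_i$ contains the roots of all factors $f^{(i)}$. We normalize the mixed volume by $\MV(P,\ldots,P)=m!\vol(P)$.

\begin{theorem}\label{thm:count}
For any product sets $\F_1,\ldots,\F_m$, we have
\[
[\F_1,\ldots,\F_m]\,=\,\int\MV\big(P_\xi(\F_1),\ldots,P_\xi(\F_m)\big)\,d\chi.
\]
\end{theorem}

We deduce this from an identity for sheaves on $Z=(\PP^1)^m$. Let $\OO\F$ be the $\OO_Z$-module of rational functions generated by $\F$. Let $M_\xi(\F)$ be the set of monomials whose exponent lies in one of the boxes $\square_\xi(f)$, $f\in\F$.

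\begin{lemma}\label{lem:euler}
Every product set satisfies $\chi(Z,\OO\F)=\int\chi(Z,\OO M_\xi(\F))\,d\chi$.
\end{lemma}
\begin{proof}
Let $E_1,\ldots,E_N$ be divisors on $Z$ whose components have the form $\{t_i=c\}$ with $c\in\PP^1$. Near any point, the sheaves $\OO(E_j)$ are generated by Laurent monomials in one system of coordinates $t_i-c$ or $1/t_i$. Intersections of monomial ideals distribute over sums, so
\[
\Big(\sum_{j<N}\OO(E_j)\Big)\cap\OO(E_N)=\sum_{j<N}\OO(\min(E_j,E_N)).
\]
The exact sequence relating the sum and the intersection of two subsheaves now gives, by induction on $N$,
\begin{equation}\label{eq:incexc}
\chi\Big(Z,\sum_j\OO(E_j)\Big)=\sum_{\emptyset\neq J\subset[N]}(-1)^{|J|-1}\,\chi\Big(Z,\OO\big(\min_{j\in J}E_j\big)\Big).
\end{equation}
A line bundle of multidegree $(d_1,\ldots,d_m)$ has Euler characteristic $\prod_i(1+d_i)$.

First apply \eqref{eq:incexc} to the divisors $-{\rm div}(f)$, $f\in\F$. The sum of their sheaves is $\OO\F$. The line bundle indexed by $J\subset\F$ has Euler characteristic
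\begin{equation}\label{eq:global}
\prod_{i=1}^m\Big(1+\min_{f\in J}\deg f^{(i)}-\sum_{c\in\C}\max_{f\in J}\ord_cf^{(i)}\Big).
\end{equation}
Next fix $\xi$, and use the divisors $\sum_i\big(\deg f^{(i)}\cdot\{t_i=\infty\}-\ord_{\xi_i}f^{(i)}\cdot\{t_i=0\}\big)$. The sheaf of such a divisor is generated by the monomials in $\square_\xi(f)$, so their sum is $\OO M_\xi(\F)$. In place of \eqref{eq:global} we get
\begin{equation}\label{eq:local}
\prod_{i=1}^m\Big(1+\min_{f\in J}\deg f^{(i)}-\max_{f\in J}\ord_{\xi_i}f^{(i)}\Big).
\end{equation}
The integral over $\xi_i\in\C$ of the $i$th factor of \eqref{eq:local} is the $i$th factor of \eqref{eq:global}. Hence the integral of \eqref{eq:local} is \eqref{eq:global}, and we conclude by summing over $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We have $\square_\xi(ff')=\square_\xi(f)+\square_\xi(f')$. Thus both sides are symmetric and additive in each argument, and by polarization we may assume $\F_1=\cdots=\F_m=\F$.

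We recall why, for any product set,
\begin{equation}\label{eq:RR}
\chi(Z,\OO\F^k)=[\F,\ldots,\F]\,\frac{k^m}{m!}+O(k^{m-1})\qquad\text{as }k\to\infty.
\end{equation}
The sheaf $\OO\F$ is an ideal sheaf twisted by a line bundle. On the blow-up $\beta:Z'\to Z$ of that ideal, $\F$ generates a line bundle $\mathcal L$. By Bertini's theorem, its top self-intersection number is $[\F,\ldots,\F]$. For large $k$ we have $\beta_*\mathcal L^k=\OO\F^k$, and the higher direct images vanish \cite[Lemma 5.4.24]{Laz}. So \eqref{eq:RR} is asymptotic Riemann--Roch on $Z'$ \cite[Theorem 1.1.24]{Laz}.

Each lattice point in a sum of lattice boxes is a sum of lattice points of these boxes. Therefore $M_\xi(\F^k)=M_\xi(\F)^k$. Apply Lemma \ref{lem:euler} to $\F^k$, using the same sets $S_i$ for all $k$, and compare leading terms by \eqref{eq:RR}. This gives
\[
[\F,\ldots,\F]=\int[M_\xi(\F),\ldots,M_\xi(\F)]\,d\chi.
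\]
By Kushnirenko's theorem, the integrand is $m!\vol P_\xi(\F)$.
\end{proof}

We now specialize to Chebyshev polynomials. For $k\geq1$, the $\varphi(2k)$ numbers $\cos(\pi l/2k)$ with $0<l<2k$ and $\gcd(l,2k)=1$ are said to have \emph{level} $k$. All other complex numbers have level $0$. The roots of $T_a$ are simple, and they are $\cos(\pi l/2a)$ for odd $l$. Hence
\begin{equation}\label{eq:level}
\ord_cT_a=\epsilon_k(a)\qquad\text{if $c$ has level }k.
\end{equation}
For $k\in\N^m$, put $Q_k(A)=\conv\bigcup_{j=0}^n\prod_{i=1}^m[\epsilon_{k_i}(a_{ij}),a_{ij}]$. This is $P_k$ when the core is empty. Grouping the terms of the integral by level, we obtain the following.

\begin{corollary}\label{cor:count}
For $l\in[m]$, let $f_l$ be a generic linear combination of $1$ and the $\T_a$, where $a$ runs over the columns of a matrix $A_l$. Form the weights $w_i$ from $[A_1~\cdots~A_m]$. The number of solutions of $f_1=\cdots=f_m=0$ in $\C^m$ is
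\[
\sum_{k\in\N^m}w_1(k_1)\cdots w_m(k_m)\,\MV\big(Q_k(A_1),\ldots,Q_k(A_m)\big).
\]
\end{corollary}

The two bounds in \cite[Proposition 4.4]{BMT} are the normalized volumes of $Q_{(1,\ldots,1)}(A)$ and $Q_0(A)$, so each uses one of our polytopes. For $m=2$, the sum simplifies further. With $j$ ranging over $0,\ldots,n$, let
\[
\alpha_k=\max_ja_{1j}-\max\{a_{1j}:\epsilon_k(a_{2j})=0\},\qquad
\beta_k=\max_ja_{2j}-\max\{a_{2j}:\epsilon_k(a_{1j})=0\}.
\]

\begin{corollary}\label{cor:plane}
For $m=2$, a generic system \eqref{eq:system} has $2\vol Q_0(A)-\sum_{k\geq1}\varphi(2k)(\alpha_k+\beta_k)$ solutions.
\end{corollary}
\begin{proof}
Each polygon $Q_{(k,l)}(A)\subset Q_0(A)$ contains the origin and all columns of $A$. So the two polygons have the same bounding rectangle, and can differ only at its lower right and upper left corners. At the lower right corner, $Q_{(k,l)}(A)$ misses a triangle with horizontal side $\alpha_l$ and height one. The upper left corner is analogous. Thus $2\vol Q_{(k,l)}(A)=2\vol Q_0(A)-\beta_k-\alpha_l$. Insert this in Corollary \ref{cor:count} and use $\sum_kw_i(k)=1$.
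\end{proof}

\begin{example}
For the matrix \eqref{eq:running}, the nonzero corrections are $\alpha_1=\alpha_3=\beta_1=\beta_3=1$. This gives $18-2\,(1+2)=12$ solutions. The core is empty and $\delta_A=2!\cdot2=4$, so the degree is $3$. For $A=\left[\begin{smallmatrix}1&1&2\\2&1&3\end{smallmatrix}\right]$ we get $\alpha_1=\alpha_3=\beta_2=1$ and $\delta_A=1$. The degree is $12-1-2-2=7$, as in \cite[Example 4.5]{BMT}. For $A=\left[\begin{smallmatrix}0&1&l&3l\\1&0&l&3l\end{smallmatrix}\right]$ with $l\geq2$, the bound in \cite[Theorem 4.8]{BMT} is $6l^2$. Here $\delta_A=1$, and $T_{3l}$ shares $l$ roots with $T_l$. The degree is
\[
18l^2-2\,\big(l\,(3l-1)+2l\cdot2l\big)=4l^2+2l.
\]
\end{example}

\section{Products of curves}\label{sec:curves}

Let $G$ be a torus with Lie algebra $V$, and let $C_1,\ldots,C_m\subset G$ be closed irreducible curves. They need not be distinct. We translate all tangent spaces into $V$. The tangent line at a smooth point $p\in C_i$ is then a point $\ell_i(p)\in\PP(V)$, and $\ell_i$ is the \emph{Gauss map}. Let $W_i\subset V$ be the span of these lines. We study the product map $\mu:C_1\times\cdots\times C_m\to X$, where $X\subset G$ is the closure of its image.

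\begin{theorem}\label{thm:curves}
Suppose that $\dim\sum_{i\in I}W_i>|I|$ for all nonempty $I\subset[m]$. Then $\mu$ is generically finite, and the group $\Sigma$ from \eqref{eq:sigma} acts simply transitively on a generic fiber. In particular, $\deg\mu=|\Sigma|$.
\end{theorem}

The idea is to move two factorizations of a point along with a hyperplane tangent to $X$. Monodromy then forces the factors to match one by one.

\begin{proof}
Since $\dim W_i\geq2$, the closure $\Gamma_i\subset\PP(V)$ of the image of $\ell_i$ is an irreducible curve. Let $\Gamma$ be the union of these curves, with its reduced structure. Choose a finite set $\Delta\subset\Gamma$ containing the singular points, so that each $C_i^\circ=\ell_i^{-1}(\Gamma_i\setminus\Delta)$ is a finite unramified covering of $\Gamma_i\setminus\Delta$. Let $\Omega\subset V^*$ be the dense open set of linear forms $\eta$ whose hyperplane avoids $\Delta$ and meets $\Gamma$ transversally. Then
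\[
E_i=\{(p,\eta)\in C_i^\circ\times\Omega\,:\,\eta\text{ vanishes on }\ell_i(p)\}
\]
is a finite unramified covering of $\Omega$. It is connected, being Zariski open in a vector bundle over $C_i^\circ$.

\emph{Step 1: moving a fiber.} By \eqref{eq:rado}, the lines $\ell_1(p_1),\ldots,\ell_m(p_m)$ are independent for generic $p$, so $\mu$ is generically finite. Let $U\subset X$ be smooth, dense and open, such that $\mu^{-1}(U)$ lies in $\prod_iC_i^\circ$ and is a finite unramified covering of $U$. For $p\in\mu^{-1}(U)$, the tangent space $T_{\mu(p)}X$ is the direct sum of the $\ell_i(p_i)$. The conormal bundle
\[
N=\{(x,\eta)\in U\times V^*\,:\,\eta\text{ vanishes on }T_xX\}
\]
is irreducible of dimension $\dim V$.

Apply \eqref{eq:rado} to the $m+1$ sets of tangent vectors obtained by listing $C_i$ twice. By our hypothesis, $W_i\not\subset T_xX$ for generic $x$. Hence a generic $(x,\eta)\in N$ has $\eta|_{W_i}\neq0$ for all $i$. Such an $\eta$ vanishes on $\ell_i(p)$ for only finitely many $p\in C_i^\circ$. So $N\to V^*$ is generically finite, and thus dominant. Choose $(x,\eta_0)\in N$ with $\eta_0\in\Omega$ at which it is a local isomorphism.

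Let $p,p'\in\mu^{-1}(x)$. These points extend to holomorphic germs $p(\eta),p'(\eta)$ at $\eta_0$ with
\begin{equation}\label{eq:same}
p_1(\eta)\cdots p_m(\eta)=p_1'(\eta)\cdots p_m'(\eta),
\end{equation}
where $p_i$ and $p_i'$ are local sections of $E_i\to\Omega$.

\emph{Step 2: a linear relation.} Let $\E_i$ be the finite set of germs at $\eta_0$ of sections of $E_i$, viewed as maps to $C_i$, and let $\E$ be the disjoint union of the $\E_i$. Let $Q$ be the set of germs of the intersection points of $\Gamma$ with the hyperplane of $\eta$. The Gauss maps give a map $\ell:\E\to Q$. The group $\Pi=\pi_1(\Omega,\eta_0)$ acts on all these germs by analytic continuation, and it is transitive on each $\E_i$.

For $e\in\E$, the $V$-valued one-form $\omega(e)=d\log e$ takes its values in the moving line $\ell(e)$. It is nonzero, because no fixed line is killed by all $\eta$ near $\eta_0$. For $e\in\E_i$ and $q\in Q$, put
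\[
n_e=\mathbf 1_{e=p_i}-\mathbf 1_{e=p_i'},\qquad \omega_q=\sum_{\ell(e)=q}n_e\,\omega(e).
\]
Then $\sum_{e\in\E_i}n_e=0$ for each $i$, and differentiating \eqref{eq:same} gives
\begin{equation}\label{eq:relation}
\sum_{q\in Q}\omega_q=0.
\end{equation}
We will show that every $\omega_q$ vanishes. In Steps 3 and 4, we fix a component $\Gamma'$ of $\Gamma$ which is not a line, and let $Q'\subset Q$ consist of the germs on $\Gamma'$. Note that $|Q'|\geq2$.

\emph{Step 3: switches.} Call $\theta\in\Pi$ a \emph{switch} of distinct $q,q'\in Q'$ if it interchanges them and fixes every $e\in\E$ with $\ell(e)\notin\{q,q'\}$. Applying a switch to \eqref{eq:relation} and subtracting, we get
\[
(\omega_q-\theta\omega_{q'})+(\omega_{q'}-\theta\omega_q)=0.
\]
The two brackets take values in the distinct lines $q$ and $q'$. Hence
\begin{equation}\label{eq:switch}
\theta\omega_q=\omega_{q'}.
\end{equation}

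A switch exists by the classical argument in \cite[Chapter III, \S1]{ACGH}. Indeed, the dual variety of $\Gamma'$ is an irreducible hypersurface. By biduality, it differs from the duals of the other components of $\Gamma$ and of the points of $\Delta$. Its generic point is therefore a hyperplane which avoids $\Delta$, is simply tangent to $\Gamma'$ at one point, and is otherwise transversal to $\Gamma$. Take a small disc through this point, transversal to the dual hypersurface. Its boundary loop interchanges the two colliding intersection points. The other intersection points, and their lifts to the $C_i^\circ$, are holomorphic on the whole disc, so they are fixed.

We need many switches. Let $\Lambda\to\Gamma'\setminus\Delta$ be a connected finite Galois covering which factors through every $C_i^\circ$ with $\Gamma_i=\Gamma'$. Consider the triples $(\lambda,\lambda',\eta)\in\Lambda\times\Lambda\times\Omega$ such that $\lambda,\lambda'$ lie over distinct points of the hyperplane of $\eta$. They form a covering of $\Omega$. It is connected, because it is Zariski open in a vector bundle over a Zariski open subset of $\Lambda\times\Lambda$. So $\Pi$ is transitive on the pairs $(\lambda,\lambda')$ of lifts to $\Lambda$ of distinct elements $q,q'\in Q'$. Conjugates of switches are switches. Thus for \emph{every} such pair there is a switch $\theta$ of $q,q'$ with $\theta\lambda=\lambda'$.

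\emph{Step 4: averaging.} We claim that
\begin{equation}\label{eq:equivariant}
\pi\omega_q=\omega_{\pi q}\qquad\text{for all }\pi\in\Pi\text{ and }q\in Q'.
\end{equation}
Suppose first that $\pi q\neq q$. Choose a lift $\lambda$ of $q$, and a switch $\theta$ of $q,\pi q$ with $\theta\lambda=\pi\lambda$. Since $\Lambda$ is Galois, each $e\in\E_i$ over $q$ is the image of $\lambda$ under a covering map $\Lambda\to C_i^\circ$. So $\theta^{-1}\pi$ fixes all such $e$, and hence it fixes $\omega_q$. Now \eqref{eq:switch} gives $\pi\omega_q=\theta\omega_q=\omega_{\pi q}$. If $\pi q=q$, choose $\pi'$ with $\pi'q\neq q$. Apply the first case to $\pi'$ at $q$, and then to $\pi\pi'^{-1}$ at $\pi'q$. This proves \eqref{eq:equivariant}.

For $q\in Q'$ and any $\pi\in\Pi$, we now have
\[
\omega_q=\pi\,\omega_{\pi^{-1}q}=\sum_{\ell(e)=q}n_{\pi^{-1}e}\,\omega(e).
\]
Average over the finite permutation group which $\Pi$ induces on $\E$. The coefficient of $\omega(e)$ becomes the mean of the numbers $n_{e'}$ over the orbit $\E_i$ of $e$, which is zero. Hence $\omega_q=0$.

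\emph{Step 5: matching the factors.} Only germs on linear components of $\Gamma$ remain in \eqref{eq:relation}. If $\Gamma_i$ is a line, it carries just one element of $Q$, namely $\ell(p_i)$. The lines $\ell(p_i)$ are independent, so these terms vanish too. Therefore, for all $q\in Q$,
\[
\sum_{i\,:\,\ell(p_i)=q}\omega(p_i)\,=\sum_{i\,:\,\ell(p_i')=q}\omega(p_i').
\]
By the independence in Step 1, each side has at most one term, and these terms are nonzero. So there is a permutation $\sigma$ with $d\log p_i'=d\log p_{\sigma(i)}$. That is, $p_i'=\tau_i\,p_{\sigma(i)}$ for constants $\tau_i\in G$. The germs are nonconstant, so the irreducible curves $\tau_iC_{\sigma(i)}$ and $C_i$ coincide. By \eqref{eq:same}, we have $\prod_i\tau_i=1$.

We have shown that $\Sigma$ is transitive on $\mu^{-1}(x)$. It acts faithfully by deck transformations of the connected covering $\mu^{-1}(U)\to U$. Hence it is simply transitive on all fibers over $U$.
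\end{proof}

\section{The symmetry factor}\label{sec:proof}

We now identify $\delta_A$ with the degree of the map $\Psi$ from Proposition \ref{prop:dim}, and evaluate it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:dim} gives \eqref{eq:dim} and (b). It also shows that, for $i\in K'$, the logarithmic derivative of $\rho_i$ spans $W_i=(V_i+V_K)/V_K$. By \eqref{eq:surplus}, the $C_i$ are curves to which Theorem \ref{thm:curves} applies. So $t\mapsto\prod_{i\in K'}\rho_i(t_i)$ has degree $\delta_A$ onto its image. Let $x\in\X$ be generic. Each $t$ lying over the class of $x$ in $G$ determines a unique $z$ with $\Psi(z,t)=x$. Hence $\deg\Psi=\delta_A$.

A generic affine-linear space of codimension $d$ meets $\X$ in $\deg\X$ points, all of which have $\delta_A$ preimages under $\Psi$. Thus $\delta_A\cdot\deg\X$ is the self-intersection index of $\{1,\Psi_1,\ldots,\Psi_n\}$. Multiplying this set by a monomial in $z$ preserves the index and turns it into a product set in $d$ variables. Apply Theorem \ref{thm:count}. For each $z$-variable we may take $S_i=\{0\}$. Then $1-|S_i|=0$, so only $z=0$ contributes. By \eqref{eq:level}, the polytope at $(0,\xi)$ is a translate of $P_k$, where $k_i$ is the level of $\xi_i$. Grouping the terms by level gives \eqref{eq:deg}.

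\emph{Proof of (a).} Let $\bar\gamma_i$ be the map defined by row $i$ of $\bar A$, so that $\rho_i=\bar\gamma_i\circ T_{g_i}$. Suppose that $\bar\gamma_i(\cos u)=\bar\gamma_i(\cos u')$ with $u\notin\pi\mathbb Q$. Each nonzero entry $a$ of the row satisfies $a(u'-u)\in2\pi\Z$ or $a(u'+u)\in2\pi\Z$. The sign is the same for all entries, since $u\notin\pi\mathbb Q$. The entries have gcd one, so $\cos u'=\cos u$. Thus $\bar\gamma_i$ is birational onto $C_i$, and $\deg\rho_i=g_i$.

If $\tau C_l=C_i$, then $\tau\bar\gamma_l=\bar\gamma_i\circ h$ for a M\"obius transformation $h$. Comparing poles shows that $h$ is affine. Comparing degrees shows that rows $i$ and $l$ of $\bar A$ agree. Since $\dim V_i\geq2$, this row has an entry $a\geq2$, and $h$ permutes the roots of $T_a$. These are real, not all zero, and have mean zero. Hence $h(t)=\pm t$ and $\tau=((\pm1)^{\bar a_{ij}})_j$. Conversely, both signs give such translations when the rows agree. They are distinct, because the row has an odd entry.

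An element of $\Sigma$ therefore consists of a permutation preserving the rows of $\bar A$ and a sign for each row. The condition $\prod_i\tau_i=1$ says that the rows with a minus sign sum to zero modulo $2$. So $|\Sigma|=m_1!\cdots m_s!\cdot2^{m-\rank_{\mathbb F_2}\bar A}$.

\emph{Proof of (c).} Let $g$ be the gcd in the statement. Here $\Sigma$ is trivial, so $\delta_A=[\C(t):R]$, where $R$ is the function field of $C_2$. With $0\leq j\leq n$, put
\[
N_0=\{a_{2j}:a_{1j}=0\}\ni0,\qquad N_1=\{a_{2j}:a_{1j}\neq0\}.
\]
The space $V_K$ is spanned by the indicator vector of the support of the first row. Hence $R$ is generated by the quotients $T_{a'}/T_a$ with $a,a'$ both in $N_0$ or both in $N_1$. Since $\dim W_2\geq2$, we have $N_0\neq\{0\}$ or $|N_1|\geq3$.

We claim that $\C(t)/R$ is totally ramified at $t=\infty$. If $N_0\neq\{0\}$, this holds because $R$ contains a nonconstant polynomial. Otherwise take $a>a'>a''$ in $N_1$. Then $T_{a'}/T_a$ and $T_{a''}/T_a$ vanish at $\infty$ to different orders. At another point over the same place of $R$, they would vanish to proportional, hence different, orders. This is impossible, as their finite zeros are simple.

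Write $t=(v+v^{-1})/2$, so that $v$ is a local coordinate at $\infty$. By the claim, the closure $\hat R$ of $R$ in $\C((v))$ has index $\delta_A$, and $\delta_A$ is the gcd of the orders in $v$ of the nonzero elements of $R$. The identity
\[
T_{a'}/T_a\,=\,v^{a-a'}\,(1+v^{2a'})/(1+v^{2a})
\]
shows that $R\subset\C((v^g))$, so $g\mid\delta_A$. It also shows that $\delta_A$ divides all differences within $N_1$, and all elements of $N_0$. To get $\delta_A\mid g$, it remains to prove that $\delta_A\mid2c$ when $|N_1|\geq2$ and $c=\min N_1$ is positive.

If $N_0$ contains some $b>0$, then $\hat R\supset\C((1/T_b))=\C((v^b))$, which forces $\hat R=\C((v^{\delta_A}))$. For $a>c$ in $N_1$ we have $T_c/T_a=v^{a-c}(1+v^{2c}+\cdots)$, so $\delta_A\mid2c$. If $N_0=\{0\}$, take $a>a'>c$ in $N_1$. Then $R$ contains
\[
(T_c/T_a)^{a-a'}\,(T_a/T_{a'})^{a-c}-1\,=\,(a-a')\,v^{2c}+\cdots,
\]
and again $\delta_A\mid2c$.
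\end{proof}

\begin{remark}\label{rem:compute}
For arbitrary $A$, one finds $\delta_A$ as follows. The degree of $\rho_i$ is the degree in $s$ of the gcd of the numerators of the coordinates of $\rho_i(s)-\rho_i(t)$. Since $\dim W_i\geq2$, the normalization of $C_i$ is $\PP^1$ with at least three punctures. A translation $C_l\to C_i$ induces a M\"obius transformation which matches the punctures. This leaves finitely many candidates to test.
\end{remark}

The next example shows why the cases without a closed form are more delicate. There, $\delta_A$ can detect additive identities between products of Chebyshev polynomials.

\begin{example}
The matrix $A=\left[\begin{smallmatrix}1&1&1&0\\1&1&0&1\\5&1&3&2\end{smallmatrix}\right]$ has core $\{1,2\}$, and $\rho_3=(T_5,T_1)/(T_2T_3)$. Because $T_5+T_1=2\,T_2T_3$, the curve $C_3$ is a line. So $\delta_A=\deg(T_1/(T_2T_3))=4$, although the rows of $A$ are distinct, primitive and independent modulo $2$. The normalized volumes of $P_0,P_1,P_2,P_3,P_5$ are $15,12,14,14,15$, with weights $-8,1,2,2,4$. Formula \eqref{eq:deg} gives degree $8/4=2$. Indeed, $\X=\{x_1+x_2=2x_3x_4\}$.
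\end{example}

\section{Cosine varieties}\label{sec:cos}

We close with the second family from \cite{BMT}. Let $A\in\Z^{m\times n}$ have rank $m$ and no zero column. Let $Y\subset(\C^*)^n$ be the subtorus whose Lie algebra is the row span of $A$. The map $\pi:Y\to\C^n$ with coordinates $(y_j+y_j^{-1})/2$ is finite. Its image is the variety $\Xcos$ parametrized by the functions $\cos(a_j\cdot u)$, see \cite[Lemma 2.1]{MT}. By \cite[Theorem 5.3]{BMT},
\[
\deg\Xcos=\frac{m!\,\vol\conv(A\cup-A)}{[\Z^m:\Z A]\cdot\deg\pi}.
\]
The factor $\deg\pi$ is evaluated in \cite{MT} after adding generic phases to the cosines. The singular locus is bounded from above in \cite[Proposition 5.6]{BMT}. Mascarin \cite{Mas} bounds it from both sides, and determines it for curves and for most hypersurfaces.

Let $c$ be the number of connected components of the column matroid of $A$. Both $Y$ and $\Xcos$ are products over these components, so it suffices to describe the singularities for $c=1$. The count of sign changes below parallels the one for coordinatewise powers of linear spaces in \cite{DGK}.

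\begin{theorem}\label{thm:cos}
We have $\deg\pi=2^c$. If $c=1$, then a point $x=\pi(y)$ is singular on $\Xcos$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\pi^{-1}(x)\neq\{y,y^{-1}\}$;
\item[(ii)] $m\geq2$, and the columns $a_j$ with $x_j\neq\pm1$ do not span $\C^m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Two points in a fiber of $\pi$ differ by inverting the coordinates in some set $J\subset[n]$. This operation takes a generic point of $Y$ into $Y$ exactly when it preserves $Y$. Equivalently, the row span of $A$ splits along $J$ and its complement, that is, $J$ is a union of components. No coordinate is constant on $Y$, so the $2^c$ choices give distinct points.

Let $c=1$, and let $\tilde Y$ be the quotient of $Y$ by $y\mapsto y^{-1}$. The map $\tilde Y\to\Xcos$ is finite and birational, so it is the normalization. We use that $x$ is smooth exactly when it has one preimage in $\tilde Y$, at which $\tilde Y$ is smooth and the differential is injective. Necessity holds because smooth points are normal. Sufficiency holds because a finite map whose fiber is one reduced point is locally a closed embedding.

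There is one preimage exactly when (i) fails, and we assume this. If $y\neq y^{-1}$, then $\tilde Y$ is locally isomorphic to $Y$. The Jacobian has rows $\frac12(y_j-y_j^{-1})\,a_j^\top$, which are not all zero. It is injective exactly when (ii) fails. If $y=y^{-1}$, then all $x_j=\pm1$, and $\tilde Y$ is locally $\C^m/\pm1$ at the origin. For $m\geq2$ this is singular, and (ii) holds. For $m=1$ it is smooth with local coordinate $u^2$. Then $x_j=\pm(1-a_j^2u^2/2+\cdots)$ has nonzero differential, so $x$ is smooth.
\end{proof}

\end{document}
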